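# Generalized Symmetries of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free graviton in four dimensions has a group $\mathbb R^{20}$ of topological flux operators that carry space-time indices. We classify all algebras of this kind in relativistic quantum field theory, in every dimension $D\ge4$, with or without interactions. We first compute the fluxes of the free massless boson of arbitrary Young symmetry. Their algebra is non-degenerate, and they account for the whole violation of Haag duality in bounded Lipschitz regions of any topology. We then show that the algebra of linked fluxes in any Wightman theory is a subquotient of these free algebras, and that every subquotient occurs. In particular, the Lorentz representation of a charge determines the spin of a massless particle in the spectrum. In four dimensions, a charge of type $(j_1,j_2)$ requires helicity $\pm(j_1+j_2+1)$.

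## 1 Introduction

Benedetti, Casini and Magán showed that the free graviton in four dimensions has twenty generalized symmetry charges, which transform non-trivially under the Poincaré group [1]. The aim of this article is to find every symmetry algebra of this type that a relativistic QFT can have.

We first recall the setting. Generalized symmetries [2] can be detected in the local algebras [3]. If $U'$ is the complement of a spatial region $U$, causality gives
$$\mathcal A(U)\subseteq\mathcal A(U')'. \tag{1.1}$$
A generalized symmetry makes this inclusion strict, violating Haag duality. The basic example is the flux of a closed $(p+1)$-form current through an open surface. This operator commutes with the fields spacelike to the $p$-dimensional boundary of the surface. If it fails to commute with a second flux whose boundary links the first, it cannot be built from fields near that boundary.

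The result of [1] has been extended in two directions. The graviton charges were written covariantly in [4], and were obtained in higher dimensions in [5,6,7]. Ref. [4] also used Poincaré-charged fluxes to generalize the Weinberg–Witten theorem. Related classical structures for higher spin are the twistor charges [8], the Killing tensor charges [9], and the gauge modules of unfolded mixed-symmetry fields [10].

In the other direction, non-commuting fluxes are known to force massless particles. This was proved for closed two-form Wightman fields in [11], and for closed form fields of any degree in [12]; see also [13]. Ref. [5] derived a massless spin-two particle from a pair of Riemann-type currents with a given anomaly. Each of these theorems fixes the tensor type of the currents in advance, so none says which charges are possible.

Here the currents may have any tensor structure and any smooth explicit dependence on the coordinates. Throughout,
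$$D\ge4,\qquad 1\le p\le D-3,\qquad \tilde p=D-2-p .$$
Let $\mathcal Q^p$ be the space of closed $(p+1)$-form currents modulo exact ones. The commutator of linked fluxes pairs $\mathcal Q^p$ with $\mathcal Q^{\tilde p}$. Let $\mathcal G^p$ be the quotient of $\mathcal Q^p$ by the kernel of this pairing. For the graviton, $\mathcal G^1$ is the complexification of the $\mathbb R^{20}$ of [1]. We obtain three results.

**(A)** For the free massless boson in a representation $\sigma$ of the little group $SO(D-2)$, the space $\mathcal Q^p(\sigma)$ is given by (3.5) and (3.6) below. Its pairing is non-degenerate. For every bounded Lipschitz region $U$, these fluxes and $\mathcal A(U)$ generate $\mathcal A(U')'$.

**(B)** In any Wightman theory, let $\sigma$ describe the massless particles that the fields create from the vacuum. There are Poincaré invariant subspaces $N^p\subseteq\mathcal Q^p(\sigma)$, closed under adjoints, such that
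$$\mathcal G^p\simeq N^p\big/\big(N^p\cap (N^{\tilde p})^\perp\big). \tag{1.2}$$
The isomorphisms respect the Poincaré action and the commutators.

**(C)** For finite dimensional $\sigma$, every such family $N^p$ gives the algebra (1.2) of some Wightman theory.

The article is organized as follows. Section 2 defines currents and their pairing. Section 3 treats free massless fields and establishes (A). Section 4 establishes (B) and (C), and derives Goldstone and Coleman–Mandula type statements from them. Section 5 discusses their scope. Two technical proofs are placed in the appendices.

## 2 Currents and fluxes

### 2.1 Local fields and conserved currents

Consider a Wightman theory with positive metric and a unique vacuum $|0\rangle$. It is specified by a family of finite-component Bose fields, closed under adjoints. These are the gauge invariant observables. The family may be infinite and may contain composite operators, so we lose nothing by considering expressions linear in its members.

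Let $F$ be the complex span of the field components and their derivatives. It is a module over $S=\mathbb C[\partial_0,\dots,\partial_{D-1}]$, and the equations of motion are its relations. It is a union of finitely generated Lorentz invariant submodules.

A current is a finite sum $J=\sum_a\alpha_a(x)\phi_a(x)\in\Omega^\bullet\otimes F$, where the $\alpha_a$ are smooth forms. The exterior derivative is
$$d(\alpha\,\phi)=d\alpha\,\phi+dx^\mu\wedge\alpha\;\partial_\mu\phi. \tag{2.1}$$
A current that vanishes as an operator also vanishes in $\Omega^\bullet\otimes F$. Indeed, the smooth relations $\sum f_a\phi_a=0$ form a translation invariant $C^\infty$-module, which is therefore locally generated by constant relations. We define
$$\mathcal Q^p(F)=H^{p+1}(\Omega^\bullet\otimes F,\,d). \tag{2.2}$$

The smeared flux of a closed $(p+1)$-form current is
$$\Phi_J(\eta)=\int\eta\wedge J,\qquad \eta\in\Omega_c^{D-p-1}(\mathbb R^D). \tag{2.3}$$
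It depends only on $d\eta$, because a closed compactly supported form of degree less than $D$ has a compactly supported primitive. We call $\operatorname{supp}d\eta$ the *ring* of the flux.

A Poincaré transformation $g$ maps $\Phi_J(\eta)$ to $\Phi_{gJ}(g_*\eta)$, which defines its action on currents. Translations shift the coefficients $\alpha_a$. By Cartan's formula, the total derivative of a closed current along $x^\mu$ is exact. On $\mathcal Q^p$, translations are therefore generated by $\partial_\mu$ acting on the fields alone.

### 2.2 Reduction to polynomial coefficients

We use the theorem of Ehrenpreis, Malgrange and Palamodov [14]. It states that for convex open $Y$, the space $C^\infty(Y)$ is an injective module over the constant coefficient differential operators. The polynomials $\mathbb C[x]$ are injective too. For injective $I$ and finitely generated $F$, a free resolution gives the natural isomorphism
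$$\operatorname{Tor}_i^S(I,F)\simeq\operatorname{Hom}_S\big(\operatorname{Ext}^i_S(F,S),I\big). \tag{2.4}$$

The complex (2.1) is a Koszul complex. Its cohomology in degree $q$ is $\operatorname{Tor}_{D-q}(C^\infty,F)$, with $S$ acting on functions through $-\partial$. For $q=p+1$ we have $i=D-q\ge2$.

The support of $\operatorname{Ext}^i_S(F,S)$ in complex momentum space has codimension at least $i$ and is invariant under $SO(D,\mathbb C)$. Every non-zero orbit has codimension one. For $i\ge2$ the support is thus contained in the origin. The module is then finite dimensional, and its homomorphisms to $C^\infty$ take values in polynomials.

It follows that polynomial and smooth coefficients give the same $\mathcal Q^p$. Let $\mathfrak m=(\partial_0,\dots,\partial_{D-1})$. The polynomial complex computes local cohomology, $\operatorname{Tor}_{D-q}(\mathbb C[x],F)\simeq H^q_{\mathfrak m}(F)$, since the Čech complex is a flat resolution of $H^D_{\mathfrak m}(S)\simeq\mathbb C[x]$ (see [15] for these notions). Hence
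$$\mathcal Q^p(F)\simeq H^{p+1}_{\mathfrak m}(F). \tag{2.5}$$
This is Poincaré equivariant, and extends to any $F$ by direct limits. In particular, each class is annihilated by some power of $\mathfrak m$.

### 2.3 Commutators of linked fluxes

Call a bilinear form $c$ on smeared fields *local* if $c(\phi(x),\psi(y))$ is a distribution that vanishes for spacelike $x-y$. Let $J,K$ be closed currents of degrees $p+1$ and $p'+1$, with $1\le p,p'\le D-3$. Appendix A shows that for spacelike separated rings
$$c\big(\Phi_J(\eta),\Phi_K(\eta')\big)=c(J,K)\,\operatorname{Lk}(\eta,\eta'). \tag{2.6}$$
Here $\operatorname{Lk}$ is the linking number, which is zero unless $p'=\tilde p$. The constant $c(J,K)$ depends only on the classes of $J$ and $K$. The appendix also shows that $c$ vanishes between a flux and any field spacelike to its ring.

Apply this to matrix elements of the commutator. We get $[\Phi_J(\eta),\Phi_K(\eta')]=\operatorname{Lk}(\eta,\eta')\,C$ for a fixed operator $C$. The rings can be moved arbitrarily far away, so $C$ commutes with every local field polynomial $A$.

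The function $\langle0|A(x)C|0\rangle=\langle0|CA(x)|0\rangle$ then has spectrum in both the forward and the backward cone, so it is constant. Thus $C|0\rangle$ is translation invariant, and $C$ is a number. We write
$$[\Phi_J(\eta),\Phi_K(\eta')]=i\,\langle J,K\rangle\operatorname{Lk}(\eta,\eta'). \tag{2.7}$$
This defines the Poincaré invariant pairing of $\mathcal Q^p$ with $\mathcal Q^{\tilde p}$.

## 3 Topological operators for free massless fields

### 3.1 Gauge invariant variables

Let $\sigma$ be the complexification of a finite dimensional real orthogonal representation of $SO(D-2)$. Let $X$ be the set of non-zero complex null momenta, and $Z=X/\mathbb C^*$ the quadric of null lines. The stabilizer in $SO(D,\mathbb C)$ of the line through $k$ acts on $k^\perp/\mathbb Ck$ through $SO(D-2,\mathbb C)$. So $\sigma$ defines a homogeneous bundle $E$ of polarizations on $Z$. It has a real structure and an invariant non-degenerate symmetric form $(\cdot,\cdot)$.

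The covariant wave functions are the regular sections of $E$ over $X$,
$$M=\bigoplus_{j\ge0} H^0(Z,E(j)). \tag{3.1}$$
With $\partial_\mu=ik_\mu$, this is a finitely generated graded module over $R=S/(k^2)$. The cone is normal, so $R$ is the ring of all regular functions on $X$. To each $m\in M$ corresponds a free field $\phi_m$, with
$$\langle0|\phi_m(x)\phi_{m'}(y)|0\rangle=\int d\mu(k)\,\big(m(-k),m'(k)\big)\,e^{-ik(x-y)}. \tag{3.2}$$
Here $d\mu$ is the invariant measure on the forward cone. The adjoint is given by $m^*(k)=\overline{m(-\bar k)}$, which makes (3.2) positive. The fields are local because the bracket in (3.2) is a polynomial. For the graviton, $M$ consists of the Weyl tensor and its derivatives. We write $\mathcal Q^p(\sigma)=\mathcal Q^p(M)$.

We will need the equal time commutator. Put $n=D-1$ and $T=\mathbb C[\partial_1,\dots,\partial_n]$, so that $R=T\oplus k^0T$. Let $\omega(m,m')\in T$ be the coefficient of $k^0$ in $(m(-k),m'(k))$. Then
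$$[\phi_m(0,\mathbf x),\phi_{m'}(0,\mathbf y)]=\int\frac{d^nk}{(2\pi)^n}\,\omega(m,m')\,e^{i\mathbf k\cdot(\mathbf x-\mathbf y)}. \tag{3.3}$$

The form $(\cdot,\cdot)$ identifies $M$ with $\operatorname{Hom}_R(M,R)$, which is the space of sections of $E^*$ over $X$. Taking the coefficient of $k^0$ identifies the latter with $\operatorname{Hom}_T(M,T)$. The inverse sends $\ell$ to $m\mapsto\ell(k^0m)+k^0\ell(m)$. Therefore $\omega$ is perfect: in either argument it gives a bijection
$$M\simeq \operatorname{Hom}_T(M,T). \tag{3.4}$$

### 3.2 The set of conserved charges

For a module of the form (3.1), one has $H^0_{\mathfrak m}(M)=H^1_{\mathfrak m}(M)=0$ and $H^{p+1}_{\mathfrak m}(M)=\bigoplus_{j\in\mathbb Z}H^p(Z,E(j))$ [15]. This is additive in $\sigma$. We may therefore consider one complex irreducible constituent, with highest weight $\lambda=(\lambda_1,\dots,\lambda_r)$, where $r=\lfloor D/2\rfloor-1$.

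Let $V(\mu)$ be the Lorentz representation with highest weight $\mu=(\mu_1,\dots,\mu_{r+1})$. We fix orientations so that $H^0(Z,E(j))=V(j,\lambda)$ when this weight is dominant. Bott's theorem [16] computes all the cohomology from the shifted weight $(j,\lambda)+\rho=(w_0,\dots,w_r)$, where
$$w_0=j+\tfrac D2-1,\qquad w_i=\lambda_i+\tfrac D2-1-i .$$
If this weight is singular, there is no cohomology. Otherwise a unique Weyl group element makes it dominant. The cohomology then lies in the degree given by the length of that element, and its highest weight is the dominant weight minus $\rho$.

Take $p<(D-2)/2$. The length is $p$ exactly when $w_p>w_0>|w_{p+1}|$, where we set $w_{r+1}=\lambda_{r+1}=0$. With $l=j+p$, this condition reads $|\lambda_{p+1}|\le l<\lambda_p$. Moving $w_0$ past $w_1,\dots,w_p$ gives
$$\mathcal Q^p(\lambda)=\bigoplus_{l=|\lambda_{p+1}|}^{\lambda_p-1}V(\lambda_1-1,\dots,\lambda_p-1,\;l,\;\lambda_{p+1},\dots,\lambda_r). \tag{3.5}$$
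For $D$ even and $p=r$, the condition is $|w_0|<|\lambda_r|$, and
$$\mathcal Q^r(\lambda)=\bigoplus_{|l|<|\lambda_r|}V(\lambda_1-1,\dots,\lambda_{r-1}-1,\;|\lambda_r|-1,\;l). \tag{3.6}$$
A translation generator raises $j$ by one, so it changes $l$ by one unit and leaves the other entries fixed. For $p>(D-2)/2$, the next subsection shows that $\mathcal Q^p(\sigma)$ is the dual of $\mathcal Q^{\tilde p}(\sigma)$.

Some examples follow. Trailing zeros and the dual charges are omitted.

| Particle | $p$ | Charges |
|---|---|---|
| Helicity $\pm s$, $D=4$ | 1 | two copies of $\bigoplus_{j_1+j_2=s-1}(j_1,j_2)$ |
| Graviton, $D>4$ | 1 | $V(1)\oplus V(1,1)$ |
| Spin $s$, $D>4$ | 1 | $\bigoplus_{l=0}^{s-1}V(s-1,l)$ |
| $\lambda=(2,1)$, $D>6$ | 1 | $V(1,1,1)$ |
| $\lambda=(2,1)$, $D>6$ | 2 | $V(1)$ |

The first row has dimension $2s(4s^2-1)/3$, which is $20$ for $s=2$, as in [1]. The second has dimension $D(D+1)/2$, as in [6,7].

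### 3.3 The algebra is non-degenerate

We now work at $t=0$. Fluxes smeared on this slice are limits of (2.3), with $\eta$ replaced by $\delta_\epsilon(t)\,dt\wedge\eta$, so (2.7) applies to them.

For open $Y\subset\mathbb R^n$, call an element $a\in\Omega^n(Y)\otimes M$ a *density*. Its commutator with the fields is the local expression
$$u_a(m)(\mathbf y)=\Big[\int a,\ \phi_m(0,\mathbf y)\Big].$$
This is a smooth solution of the constraints, that is, an element of $\operatorname{Hom}_T(M,C^\infty(Y))$. We need three facts.

*(i) For convex $Y$, the cohomology $H^q(\Omega(Y)\otimes M)$ vanishes for $q=0,1$. For $2\le q<n$, restriction identifies it with $\mathcal Q^{q-1}(\sigma)$.*

The projection $X\to\mathbb C^n\setminus0$ is finite and flat, so $M$ is locally free over $T$ away from the origin. Thus $\operatorname{Ext}^i_T(M,T)$ is supported at the origin for $i\ge1$. The argument of section 2.2 reduces us to polynomial coefficients and gives $H^q_{\mathfrak m}(M)$, which is the same over $T$ as over $S$.

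To see that restriction realizes this identification, split a space-time current as $J_0+dt\wedge J_1$. The resulting long exact sequence has connecting map $\partial_t+\partial_0$ on $\mathbb C[t]\otimes H^q_{\mathfrak m}(M)$. Since $\partial_0$ is locally nilpotent, this map is onto, and evaluation at $t=0$ identifies its kernel with $H^q_{\mathfrak m}(M)$.

*(ii) For convex $Y$, the map $a\mapsto u_a$ is a bijection from densities modulo exact ones to solutions of the constraints.*

The first space is $C^\infty(Y)\otimes_TM$. The claim is (2.4) over $T$ with $i=0$, combined with (3.4).

*(iii) Let $Y$ be a finite union of convex open sets. The map*
$$\bigoplus_pH^{\tilde p}(Y)\otimes\mathcal Q^p(\sigma)\to H^n(\Omega(Y)\otimes M),\qquad\eta\otimes J\mapsto\eta\wedge J, \tag{3.7}$$
*is injective. Its image consists of the classes with $u_a=0$ on $Y$.*

Fix representatives for a basis of each $\mathcal Q^p(\sigma)$. The wedge product is then a chain map from $\bigoplus_p\Omega^{\bullet-p-1}(Y)\otimes\mathcal Q^p(\sigma)$ to $\Omega^\bullet(Y)\otimes M$. For convex $Y$, (i) shows that its mapping cone has no cohomology below degree $n$. By (ii), the cohomology of the cone in degree $n$ is the space of solutions.

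Now use Mayer–Vietoris and induction on the number of convex sets. The cone still has no cohomology below degree $n$, and its degree $n$ cohomology injects into the sum of those of the convex pieces. The long exact sequence of the cone gives (iii).

We can now show that any non-zero $J\in\mathcal Q^p(\sigma)$ has a partner. Choose a finite union of balls $Y$ with a closed non-exact $\tilde p$-form $\eta$. By (iii), $a=\eta\wedge J$ is not exact on $Y$.

A finite presentation of $M$ writes $H^n(\Omega(Y)\otimes M)$ as the quotient of $C^\infty(Y)^N$ by the range of a differential operator. By (iii), this range has finite codimension in the closed subspace of densities with vanishing commutator. It is therefore closed, by the open mapping theorem. The Hahn–Banach theorem gives a distributional solution $u$ of the constraints, compactly supported in $Y$, with $\int a(u)\neq0$. After mollifying, we may take $u$ smooth.

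By (ii), $u=u_b$ for some density $b$ on $\mathbb R^n$. Choose a finite union $Y_1$ of convex open sets that contains $\mathbb R^n\setminus Y$ and avoids $\operatorname{supp}u$. By (iii),
$$b=\sum_i\eta_i\wedge K_i+d\theta\qquad\text{on }Y_1,$$
with $\eta_i$ and $K_i$ closed. Each $\eta_i$ has degree between $1$ and $n-2$, so it is exact outside a large ball. Changing $\theta$, we may assume that the $\eta_i$ vanish near infinity.

Let $\chi$ be a smooth function supported in $Y_1$, with $1-\chi$ compactly supported in $Y$. Then
$$b=b_0+\sum_i\chi\eta_i\wedge K_i+d(\chi\theta),$$
where $b_0$ is supported in $\operatorname{supp}(1-\chi)$. Take $\chi_1\in C_c^\infty(Y)$ equal to one near that set, which contains $\operatorname{supp}u$. Exact densities do not contribute to $u_b$, so
$$\Big[\int b_0+\sum_i\Phi_{K_i}(\chi\eta_i),\ \Phi_J(\chi_1\eta)\Big]=\int a(u)\ne0 .$$
The ring of $\Phi_J(\chi_1\eta)$ is disjoint from $\operatorname{supp}b_0$ and from the other rings. The term with $b_0$ therefore drops out, and (2.7) shows that some $K_i$ pairs non-trivially with $J$. We conclude that
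$$\mathcal G^p(\sigma)=\mathcal Q^p(\sigma)\simeq\mathcal Q^{\tilde p}(\sigma)^*. \tag{3.8}$$

### 3.4 Completeness of the fluxes

Let $U\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary, and let $U'=\mathbb R^n\setminus\overline U$. Define $\mathcal A(U)$ as the von Neumann algebra generated by the exponentials of the Hermitian time zero fields smeared in $U$, and similarly $\mathcal A(U')$.

By (3.8), the fluxes on non-trivial cycles of $U$ are independent non-local operators. Appendix B proves that there are no others:
$$\mathcal A(U')'=\mathcal A(U)\vee\{e^{i\Phi_J(\eta)}:\ J=J^*,\ \eta\text{ real},\ \operatorname{supp}d\eta\subset U\}. \tag{3.9}$$
The non-local classes form the group $\bigoplus_pH_p(U,\mathbb R)\otimes\mathcal Q^p(\sigma)_{\mathbb R}$, where the subscript selects Hermitian currents. This completes (A).

## 4 Topological operators for general theories

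We return to an arbitrary theory, with field module $F$. Since (2.7) is a number, it is determined by the two-point function.

### 4.1 Massive states do not contribute

For a bounded real Borel function $h$ and smeared fields $A,B$, define
$$c_h(A,B)=\langle0|A\,h(P^2)B|0\rangle-\langle0|B\,h(P^2)A|0\rangle. \tag{4.1}$$
This form is local. That fact is a known consequence of the Bisognano–Wichmann theorem [17], but it has a short direct proof.

Let $\mathcal K$ be the closed real span of the vectors $A|0\rangle$, with $A$ a Hermitian field smeared in the wedge $x^1>|x^0|$. The bounded operators that preserve $\mathcal K$ form a strongly closed real algebra. This algebra contains the transverse translations, and hence their Gaussian average $e^{-P_\perp^2}$.

With $P_\pm=P^0\pm P^1\ge0$, it also contains $e^{i(aP_--bP_+)}$ for $a,b\ge0$. Averaging these translations against the Bessel function $\mathrm J_0$ gives
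$$\int_0^\infty\!\!\int_0^\infty\! da\,db\;\mathrm J_0(2\sqrt{ab})\,e^{-\epsilon(a+b)}e^{i(aP_--bP_+)}=\frac1{1+(\epsilon-iP_-)(\epsilon+iP_+)} .$$
The right side has norm at most one and converges strongly to $(1+P_+P_-)^{-1}$. The algebra thus contains every bounded real Borel function of $P^2=P_+P_--P_\perp^2$.

For Hermitian $A,B$ smeared in opposite wedges, locality now gives $c_h(A,B)=0$. Small neighbourhoods of two spacelike separated points lie in some pair of opposite wedges, so $c_h$ is local.

Equation (2.6) therefore defines numbers $c_h(J,K)$. By (2.5), $\Box^NK$ is exact for some $N$, where $\Box$ acts on the fields only. Inside (4.1), $\Box$ acts as $-P^2$. Choosing $h(s)=(-s)^{-N}\mathbf 1_{[\epsilon,\infty)}(s)$, we find
$$c_{\mathbf 1_{[\epsilon,\infty)}}(J,K)=c_h(J,\Box^NK)=0 .$$
Letting $\epsilon\to0$ gives
$$i\langle J,K\rangle=c_{\mathbf 1_{\{0\}}}(J,K). \tag{4.2}$$
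No mass gap above the light cone has been assumed.

### 4.2 The massless sector

The vacuum term cancels in (4.2). What remains is the part of the two-point function carried by the light cone. By Lorentz covariance it has the form
$$\int d\mu(k)\,W_{\phi\psi}(k)\,e^{-ik(x-y)},\qquad W_{g\phi,g\psi}(gk)=W_{\phi\psi}(k).$$
The fields have finitely many components, and the complex little group is connected. The covariance relation therefore extends $W_{\phi\psi}$ to a regular function on $X$, that is, to a polynomial. It then holds for all $g\in SO(D,\mathbb C)$.

The Fourier transform of the local form $c_{\mathbf 1_{\{0\}}}$ is proportional to
$$\delta(k^2)\operatorname{sgn}(k^0)\,W_{\phi\psi}(k)+\delta(k^2)\,\theta(-k^0)\big[W_{\phi\psi}(k)-W_{\psi\phi}(-k)\big].$$
The first term is local. In position space, the second is then a boundary value of an analytic function and vanishes on an open set, so it is zero. Hence
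$$W_{\psi\phi}(-k)=W_{\phi\psi}(k). \tag{4.3}$$

Fix $\hat k=(1,1,0,\dots,0)$. Let $\sigma$ be the quotient of $F$ by the null space of the positive form $W_{\phi^*\psi}(\hat k)$, and write $[\phi]$ for the class of $\phi$. Derivatives act on $\sigma$ as scalars, so finitely many fields give a finite dimensional $\sigma$.

The little group acts unitarily on $\sigma$. Its null rotations are unipotent on finite dimensional invariant subspaces, so they act trivially. Thus $\sigma$ is a representation of $SO(D-2)$. It is the space of polarizations of the massless particles that $F$ creates from the vacuum.

Let $\tau\in SO(D,\mathbb C)$ reverse $x^0$ and $x^1$. It sends $\hat k$ to $-\hat k$, and it commutes with $SO(D-2)$ and with adjoints. By (4.3),
$$W_{\tau\phi,\tau\psi^*}(\hat k)=W_{\phi\psi^*}(-\hat k)=W_{\psi^*\phi}(\hat k).$$
So $\Theta[\phi]=[\tau\phi^*]$ is a well defined antiunitary involution commuting with $SO(D-2)$. It is a real structure, with symmetric form $(v,v')=\langle\Theta v|v'\rangle$. We can therefore build the module $M$ of section 3.1 from $\sigma$, as a direct sum if $\sigma$ is infinite dimensional.

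Define $\pi:F\to M$ by
$$\pi\phi\,(g\hat k)=g\cdot[g^{-1}\phi],\qquad g\in SO(D,\mathbb C).$$
This map commutes with derivatives and Lorentz transformations. Since $\tau$ acts trivially on $\hat k^\perp/\mathbb C\hat k$, we have $\pi\phi(-\hat k)=[\tau\phi]=\Theta[\phi^*]$. It follows that $\pi$ respects adjoints, and that
$$W_{\phi\psi}(k)=\big(\pi\phi(-k),\pi\psi(k)\big)$$
at $\hat k$, and hence everywhere by covariance.

This is exactly the free two-point function (3.2). Together with (4.2), it shows that the induced equivariant maps $\pi:\mathcal Q^p(F)\to\mathcal Q^p(\sigma)$ satisfy
$$\langle J,K\rangle=\langle\pi J,\pi K\rangle_{\rm free}. \tag{4.4}$$
Taking $N^p=\pi\,\mathcal Q^p(F)$ gives (1.2) and proves (B).

### 4.3 Every subquotient occurs

Let $\sigma$ be finite dimensional, and let the $N^p$ be given. Fix $p$. Choose a Poincaré invariant space $\hat N$ of closed polynomial currents of the free theory, closed under adjoints, whose classes span $N^p$. It can be taken finite dimensional, because the orbit of a polynomial current spans a finite dimensional space.

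Let $\delta_\mu$ act on $\hat N$ by differentiating coefficients. For $v\in\hat N$, let $f(v)$ be the field obtained by freezing the coefficients of $v$ at $x=0$. Then $f$ is a covariant $\hat N^*$-valued $(p+1)$-form field, and $v=f(e^{x\cdot\delta}v)$. Conservation reads $\nabla f=0$, where
$$(\nabla f)(v)=dx^\mu\wedge\big[\partial_\mu f(v)+f(\delta_\mu v)\big],\qquad\nabla^2=0 .$$

Introduce an independent $\hat N^*$-valued $p$-form generalized free field $\beta$ that obeys no linear differential equation. To construct it, embed its Lorentz representation in a sum of tensor spaces. On $1\le k^2\le2$, use as spectral matrix the tensor powers of $2k^\mu k^\nu/k^2-g^{\mu\nu}$, in mostly minus signature. This matrix is even in $k$, which gives locality. It is positive definite on an open set, which excludes differential relations.

Now consider the theory generated by
$$f'=f+\nabla\beta, \tag{4.5}$$
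and let $F'$ be its field module. Let $L_i=S\otimes\Lambda^i\mathbb C^D\otimes\hat N$ be the free module on the components of an $\hat N^*$-valued $i$-form. The maps $L_{i+1}\to L_i$ induced by $\nabla$ form the Koszul resolution of $\hat N$, on which $\partial_\mu$ acts as $-\delta_\mu$.

Since $\nabla f'=0$, the module $F'$ is a quotient of $L_{p+1}/\operatorname{im}L_{p+2}$. Taking the $\beta$ part maps $F'$ onto $\operatorname{im}(L_{p+1}\to L_p)$. The composite is an isomorphism by exactness, so we obtain an exact sequence
$$0\to F'\to L_p\to\dots\to L_0\to\hat N\to0 .$$

Free modules have no current cohomology below degree $D$. The cohomology of $\Omega^\bullet\otimes\hat N$ lies in degree zero and consists of the functions $e^{x\cdot\delta}v$. The connecting maps then show that $\mathcal Q^{p'}(F')=0$ for $p'\ne p$. They also show that $\mathcal Q^p(F')\simeq\hat N$, with representatives
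$$f'(e^{x\cdot\delta}v)=v+d\big[\beta(e^{x\cdot\delta}v)\big]. \tag{4.6}$$

Repeat the construction for each $p$, with independent fields $\beta$. The resulting field module is the direct sum of the modules $F'$. In the larger theory containing the free fields and all the $\beta$, the currents (4.6) differ from the $v$ by exact terms. They therefore have the same pairings, and $\mathcal G^p$ is given by (1.2). This proves (C).

### 4.4 Goldstone and Coleman–Mandula statements

Take $p\le r$; the other values follow from $\mathcal G^p$ being paired with $\mathcal G^{\tilde p}$. In (3.5) and (3.6), the weight $\mu$ of a single summand determines $\lambda$:
$$\lambda=(\mu_1+1,\dots,\mu_p+1,\;\mu_{p+2},\dots,\mu_{r+1}). \tag{4.7}$$
In terms of Young diagrams, one deletes row $p+1$ and adds a column of height $p$. When $D$ is even and $p=r$, the last entry of $\lambda$ is determined only up to sign, and we count the two signs together.

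Each $V(\mu)$ occurs at most once in $\mathcal Q^p(\lambda)$. Result (B) therefore gives a Goldstone theorem for every representation:

*If $V(\mu)$ occurs $\nu$ times in $\mathcal G^p$, the spectrum contains at least $\nu$ massless particles with little group weight (4.7).*

In $D=4$, the representation $(j_1,j_2)$ has $\mu_1=j_1+j_2$. The required helicity is $\pm(j_1+j_2+1)$.

The mixing with translations is also fixed. Different $\lambda$, with the above convention on signs, have no Lorentz type in common. Hence $\mathcal G^p$ splits into Poincaré invariant blocks labelled by $\lambda$, and section 3.2 gives:

*A translation generator connects two Lorentz types in $\mathcal G^p$ only if their weights differ by one unit in entry $p+1$ and agree in all other entries.*

The block of $\mu=0$ contains only scalars. A scalar charge in $\mathcal G^p$ is therefore translation invariant, and it never appears in the translation of another charge. In particular, the charge–dipole algebra of scalar fracton models cannot occur in $\mathcal G^p$ in a relativistic theory.

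## 5 Discussion

We have classified the algebras of linked fluxes in relativistic QFT. They are the subquotients (1.2) of the explicit spaces (3.5) and (3.6) and their duals. The graviton algebra of [1] is the case $D=4$, $\lambda=\pm2$. Conversely, in four dimensions a single vector or two-form charge in $\mathcal G^1$ already implies a massless particle of helicity two.

The classification covers the situation of [1], where both members of a dual pair of symmetries are generated by currents. It does not cover discrete symmetries, or a compact symmetry whose dual is discrete. We have also left aside fermionic currents and the cases $p=0$ and $p=D-2$, which correspond to ordinary global symmetries. The completeness statement (3.9) is proved only for free fields.

Equation (4.4) says that interactions cannot deform the flux algebra. It does not say that the massless particles are free. Freeness has been argued for Lorentz scalar charges in [12], under assumptions on the ultraviolet limit. The examples of section 4.3 obtain proper subquotients by leaving the free massless fields out of the chosen family of fields. Whether proper subquotients other than the free algebras can occur for a maximal family of local fields remains open.

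## Appendix A. Commutators and the linking number

Regard $b=c(J(x),K(y))$ as a distributional form on $\mathbb R^D\times\mathbb R^D$ of bidegree $(p+1,p'+1)$. It is closed under both $d_x$ and $d_y$. The Poincaré lemma in each variable gives $b=d_xd_yg_0$, so
$$c\big(\Phi_J(\eta),\Phi_K(\eta')\big)=\pm\int d\eta(x)\wedge d\eta'(y)\wedge g_0. \tag{A.1}$$

Let $\mathcal C$ be the set of spacelike separated pairs. On $\mathcal C$, locality gives $d_xd_yg_0=0$. Both projections $\mathcal C\to\mathbb R^D$ are trivial bundles with fibre $S^{D-2}\times\mathbb R^2$. By the de Rham homotopy formula with parameters, a $d_y$-closed form on $\mathcal C$ whose $y$-degree lies between $1$ and $D-3$ is $d_y$-exact. The same holds for $x$.

We can thus solve $d_xg_i+d_yg_{i+1}=0$ successively on $\mathcal C$, for $i=0,\dots,p'-1$, with $g_i$ of bidegree $(p+i,p'-i)$. The last form $d_xg_{p'}$ is $d_y$-closed and has $y$-degree zero. It is therefore a closed form in $x$ alone. Subtracting a primitive of it from $g_{p'}$, we arrange $d_xg_{p'}=0$. Exchanging $x$ and $y$ gives $g_{-1},\dots,g_{-p}$ in the same way.

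The sum $g=\sum_ig_i$ is a closed form of degree $p+p'$ on $\mathcal C$. By bidegree, it can replace $g_0$ in (A.1). Now $\mathcal C$ retracts onto $S^{D-2}$ through the direction of $\mathbf x-\mathbf y$. So $g$ is exact unless $p+p'=D-2$. In that case it is cohomologous to a multiple of the pull-back $\gamma$ of the normalized volume form. Since $d\eta\wedge d\eta'$ is closed and compactly supported in $\mathcal C$, we obtain (2.6), with the Gauss integral
$$\operatorname{Lk}(\eta,\eta')=\int d\eta(x)\wedge d\eta'(y)\wedge\gamma .$$

Next, let $O$ be a small double cone spacelike to the ring of $\Phi_K(\eta')$. Its spacelike complement $O'$ has $H_c^{D-p'}(O')\simeq H_{p'}(S^{D-2})=0$. We can therefore choose $\eta'$ supported in $O'$ without changing the flux. By a partition of unity, $c$ vanishes between this flux and any field smeared spacelike to its ring.

If $J=dL$, then $\Phi_J(\eta)=\pm\int d\eta\wedge L$ is such a field, and $c(J,K)=0$. The same holds if $K$ is exact. Hence $c(J,K)$ depends only on the classes.

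## Appendix B. Haag duality for free massless fields

Let $H(U)$ be the closed real subspace of the one-particle space generated by the Hermitian fields in $U$. Let $H(U')'$ be the symplectic complement of $H(U')$. By Araki's theorem [18], $\mathcal A(U')'$ is generated by the Weyl operators of $H(U')'$. To prove (3.9), we show that the fluxes give a basis of $H(U')'/H(U)$. Put
$$\Delta=\sum_{p=1}^{D-3}b_p(U)\dim\mathcal Q^p(\sigma),$$
where $b_p$ denotes the Betti number.

A class in $H_p(U)\simeq H_c^{n-p}(U)$ is represented by a form $d\eta$ supported in $U$, with $\eta$ compactly supported in $\mathbb R^n$. The corresponding Hermitian fluxes give vectors in $H(U')'$. Likewise, the fluxes with rings in $U'$ are symplectically orthogonal to $H(U)$. By Alexander duality and (3.8), the commutator pairing between these two families is non-degenerate. The fluxes thus give $\Delta$ independent vectors modulo $H(U)$.

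It remains to show that the dimension is at most $\Delta$. Let $B_j$ be the space of distributions in the Sobolev space $H^{1/2-j}(\mathbb R^n)$ that are supported in $\overline U$. Then $B=\bigoplus_{j\in\mathbb Z}B_j$ is a graded $T$-module. For $m$ of degree $j$ and $f$ supported in a fixed ball, (3.2) gives
$$\big\|\phi_m(f)|0\rangle\big\|\le C\,\|f\|_{H^{j-1/2}}. \tag{B.1}$$

For $\psi\in H(U')'\otimes_{\mathbb R}\mathbb C$, let $u_\psi(m)$ be the commutator of the field operator of $\psi$ with $\phi_m(0,\mathbf y)$. By (B.1), $u_\psi$ belongs to the degree zero part $\operatorname{Hom}_T(M,B)_0$. The map $\psi\mapsto u_\psi$ is injective, because the Hermitian smeared fields generate a dense real subspace of the one-particle space.

Consider the natural map
$$\big(\operatorname{Hom}_T(M,T)\otimes_TB\big)_0\to\operatorname{Hom}_T(M,B)_0. \tag{B.2}$$
By (3.4), its image is spanned by the commutator functions of the operators $\phi_m(f)$, with $m$ of degree $j$ and $f\in B_{1-j}$. For Lipschitz $U$, such an $f$ is a limit in $H^{j-1/2}$ of functions in $C_c^\infty(U)$ [19]. By (B.1), the image of (B.2) therefore comes from $H(U)\otimes\mathbb C$. So $\dim H(U')'/H(U)$ is bounded by the dimension of the cokernel of (B.2).

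A finite graded free resolution of $M$ gives the universal coefficient spectral sequence
$$\operatorname{Tor}_j^T\big(\operatorname{Ext}_T^i(M,T),B\big)\Rightarrow\operatorname{Ext}_T^{i-j}(M,B).$$
Its edge map is (B.2). The cokernel is thus filtered by subquotients of $\operatorname{Tor}_i(\operatorname{Ext}^i_T(M,T),B)_0$ with $i\ge1$.

By local duality [15], $\operatorname{Ext}^i_T(M,T)$ is dual to $H^{n-i}_{\mathfrak m}(M)$. It vanishes for $i\ge n-1$. For $1\le i\le n-2$, its dimension is $\dim\mathcal Q^{D-2-i}(\sigma)=\dim\mathcal Q^i(\sigma)$. It has a composition series with that many factors, each a degree shift of the module $\mathbb C$.

For each factor, $\operatorname{Tor}_i(\,\cdot\,,B)_0$ is the cohomology in degree $n-i$ of a de Rham complex of Sobolev forms supported in $\overline U$, with one derivative lost at each step. On a bounded Lipschitz domain, this cohomology is independent of the Sobolev index and agrees with the compactly supported de Rham cohomology [20]. Its dimension is therefore $b_i(U)$.

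Summing over the composition factors and over $i$ bounds the cokernel by $\Delta$. This proves (3.9).
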